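\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}
\newcommand{\del}{\!\setminus\!}

\begin{document}
\title[Spanning Cliques and Geometries without Density]{Spanning Cliques and Projective Geometries without Density Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geelen and Nelson proved that a matroid with a spanning clique, and with no large balanced uniform minor or projective geometry minor, is a bounded perturbation of a frame matroid. They proved a companion theorem for matroids with a spanning projective geometry. We give short proofs of both theorems. The original arguments depend on two theorems about exponentially dense matroids. Ours construct the required minors one point at a time, and use only Ramsey's theorem and Kung's bound for matroids with no long line minor.
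\end{abstract}
\maketitle

\section{Introduction}

Geelen, Gerards and Whittle~\cite{ggw} conjectured that, once a uniform matroid is excluded as a minor, every sufficiently well connected matroid is a small perturbation of a frame matroid, of the dual of a frame matroid, or of a matroid representable over a finite field. Motivated by this, Geelen and Nelson~\cite{gn} proved two structure theorems, one for matroids spanned by a projective geometry and one for matroids spanned by a clique. This paper gives elementary proofs of both.

If $e$ is an element of a matroid $P$, then $P/e$ is an \emph{elementary projection} of $P \del e$, and $P \del e$ is an \emph{elementary lift} of $P/e$. Applying $k$ such operations to $M$ gives a \emph{distance-$k$ perturbation} of $M$. Since $e$ may be a loop, it does not matter whether we ask for exactly $k$ operations or at most $k$.

\begin{theorem}[Geelen and Nelson]\label{geometry}
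Given integers $s,n \ge 2$, there is an integer $k$ with the following property. Let $q$ be a prime power and let $M$ be a rank-$r$ matroid with a $\PG(r-1,q)$-restriction. If $M$ has no $U_{s,2s}$-minor and no $\PG(n-1,q')$-minor with $q'>q$, then some distance-$k$ perturbation of $M$ is $\GF(q)$-representable.
\end{theorem}

A basis $B$ \emph{frames} a matroid if every element lies in the closure of at most two members of $B$. If, in addition, every two members of $B$ lie in a common triangle, then the matroid is a \emph{$B$-clique}.

\begin{theorem}[Geelen and Nelson]\label{clique}
Given integers $s,n \ge 2$, there is an integer $k$ with the following property. Let $M$ be a matroid with a spanning $B$-clique restriction. If $M$ has no $U_{s,2s}$-minor and no rank-$n$ projective geometry minor, then some distance-$k$ perturbation of $M$ is framed by $B$.
\end{theorem}

Increasing $s$ or $n$ weakens the hypotheses, so it is enough to prove both theorems when $s=n\ge 4$.

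The two proofs follow one plan. We take a maximal independent set $X$ that is skew to all small subsets of the frame or the geometry, and show that $X$ has bounded size. After contracting $X$, every element is spanned by boundedly many elements of the frame or the geometry. A sunflower argument then gives either the desired structure or many mutually skew circuits that obstruct it. The main step, Theorem~\ref{engine}, turns such circuits into an excluded minor. Each circuit lets us add one new point to a fixed flat of rank $n$. Adding enough points produces either a projective geometry or a longer line than we started with, and very long lines produce a uniform minor.

\subsection*{Earlier Work}
The proofs in~\cite{gn} obtain their minors from the density theorems of Geelen and Nelson~\cite{dense1} and Nelson~\cite{dense2}, each the main result of a separate paper. The clique case also needs three applications of a theorem on the unavoidable minors of matroids with two disjoint bases~\cite[Theorem~3.5]{gn}, and the geometry case needs a lemma on `stacks' from~\cite{dense2}. We neither use nor reprove these results. Later work, such as that of Geelen, Nelson and Walsh~\cite{gnw} and Ge~\cite{ge}, quotes results of~\cite{gn}; we know of no other proof of either theorem.

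Several ingredients are borrowed. From~\cite{gn} we take the maximal skew set (Lemma~7.2 there), the use of triangles to identify basis elements and of $2$-sums to lengthen circuits (Section~4 there), and the `shifts' that produce the perturbation (Section~5 there). The idea of finding a projective geometry as the obstruction to lengthening lines comes from Geelen and Kabell~\cite{gk}, and the greedy construction of a uniform matroid appears in~\cite{gkep}. Lemma~\ref{sunflower} is the sunflower argument of Erd\H{o}s and Rado~\cite{er}, with skewness in place of disjointness. The savings come from Lemma~\ref{count}, which lets us build geometries directly, and from Lemmas~\ref{girth} and~\ref{generic}, which bound $X$.

Terminology follows Oxley~\cite{oxley}, with one exception: we keep contracted elements as loops. Thus the \emph{contraction-minor} $M/C$ has ground set $E(M)$ and rank function $A \mapsto r_M(A \cup C)-r_M(C)$. We write $[n]$ for $\{1,\dots,n\}$.

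\section{Skew Sets}

Sets are \emph{mutually skew} if the rank of their union is the sum of their ranks. We make constant use of the following standard fact.
\begin{equation}\label{keep}
\text{If $A$ is independent in $M/C$, then $(M/C)|\cl_M(A)=M|\cl_M(A)$.}
\end{equation}

\begin{lemma}\label{sunflower}
Let $d,t \ge 1$ be integers and let $(P_j : j \in J)$ be a family of sets of rank at most $d$ in a matroid $M$. Suppose that each set $C \subseteq E(M)$ is said to \emph{settle} certain indices, in such a way that $C$ settles $j$ whenever $C$ spans $P_j$ or a subset of $C$ settles $j$. Then there is a set $C$ with $|C| \le td^2$ such that either $C$ settles every index, or there are $t$ indices not settled by $C$ whose sets are mutually skew in $M/C$.
\end{lemma}
\begin{proof}
Start with $C=\emptyset$. Take a maximal collection of unsettled indices whose sets are mutually skew in $M/C$. If it has at least $t$ members, stop. Otherwise add to $C$ a basis of the union of these sets, and repeat. Each round adds at most $td$ elements and, by maximality, lowers $r_{M/C}(P_j)$ for every unsettled $j$. After $d$ rounds every index is settled.
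\end{proof}

A set $X$ is \emph{$d$-skew} to a set $R \subseteq E(M)$ if $X$ is independent in $M/I$ for every $I \subseteq R$ with $|I| \le d$. In that case each such $I$ has the same rank in $M/X$ as in $M$, and every subset of $X$ is also $d$-skew to $R$.

\begin{lemma}\label{dichotomy}
Let $a,d,t \ge 1$ be integers, let $R$ be a set in a matroid $M$, and let $X$ be a maximal set that is $d$-skew to $R$. Then there is a set $C$ with $|C| \le |X|+td^2$ such that, in $M/C$, either
\begin{enumerate}[(i)]
\item every element is spanned by at most $a$ elements of $R$, or
\item there are disjoint sets $A_1,\dots,A_t \subseteq R$ with independent union, and elements $e_1,\dots,e_t$, such that each $A_i \cup \{e_i\}$ is a circuit and no $e_i$ is spanned by at most $a$ elements of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
By maximality, each element $e$ is spanned in $M/X$ by a set $I_e \subseteq R$ with $|I_e| \le d$. Apply Lemma~\ref{sunflower} to these sets in $M/X$, where $C'$ settles $e$ if $e$ is spanned in $M/(X \cup C')$ by at most $a$ elements of $R$. Let $C$ be the union of $X$ and the resulting set. If every element is settled, then (i) holds. Otherwise we have unsettled elements $e_1,\dots,e_t$ whose sets are mutually skew in $M/C$, and we obtain (ii) by taking $A_i$ to be a minimal subset of $I_{e_i}$ that spans $e_i$ in $M/C$.
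\end{proof}

\section{Joined Sets}

In this section we construct the excluded minors. We recognise projective geometries by the following theorem of Kung~\cite{kung}.

\begin{theorem}\label{kung}
Let $q \ge 2$ be an integer. A simple rank-$r$ matroid $M$ with no $U_{2,q+2}$-minor has at most $\frac{q^r-1}{q-1}$ elements. If equality holds and $r \ge 4$, then $q$ is a prime power and $M \cong \PG(r-1,q)$.
\end{theorem}

We recall the reason. By induction, an element lies on at most $\frac{q^{r-1}-1}{q-1}$ lines, each with at most $q$ further points. This gives the bound, and shows that in the case of equality every line has $q+1$ points. Two coplanar lines then meet, as otherwise contracting a point of one gives a $U_{2,q+2}$-minor. So the points and lines form a projective space, which by the Veblen--Young theorem and the number of points is $\PG(r-1,q)$. Finally, $M$ is a quotient of this geometry with the same rank, and so equals it.

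Let $q \ge 2$ be an integer. An independent set is \emph{$q$-joined} if every two of its elements span a line with at least $q+1$ points; \emph{joined} means $2$-joined. In particular, the frame of a $B$-clique is joined. An independent set $A$ is \emph{capped} if $A \cup \{x\}$ is a circuit for some element $x$, called a \emph{cap}. By~\eqref{keep}, a set that is $q$-joined or capped remains so in every contraction-minor in which it is independent.

The first lemma moves long lines to wherever we want them.

\begin{lemma}\label{move}
Let $B',A_1,\dots,A_h$ be disjoint subsets of a joined set $B$ in a matroid $M$, where $h=\binom{|B'|}{2}$. If $q \ge 2$ and each $M|\cl(A_i)$ has a $U_{2,q+1}$-minor, then $B'$ is $q$-joined in some contraction-minor of $M$.
\end{lemma}
\begin{proof}
Assign one of the sets $A_i$ to each pair in $B'$, and let $A$ be the set assigned to $\{b,b'\}$. Contract a subset of $\cl(A)$ so that some $a,a' \in A$ span a line with at least $q+1$ points. The set $(B-A) \cup \{a,a'\}$ is still independent, and hence joined. Now contract a third point of the line through $a$ and $b$, and a third point of the line through $a'$ and $b'$. Both $B-A$ and $\{a,a'\}$ stay independent, while $a$ becomes parallel to $b$, and $a'$ to $b'$. So $b$ and $b'$ now span a line with at least $q+1$ points. By~\eqref{keep} the restriction to $\cl_M(B-A)$ is unchanged, so we can treat the pairs one after another.
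\end{proof}

The next lemma is the heart of the paper. In a vector space, contracting the vectors $u_i-\lambda_i a_i$ sends $\sum u_i$ to $\sum \lambda_i a_i$, and if each $\lambda_i$ has $q$ possible values, then at most $q^\rho$ choices land in a given subspace of dimension $\rho$. The same count holds in any matroid.

\begin{lemma}\label{count}
Let $A=\{a_1,\dots,a_n\}$ and $U=\{u_1,\dots,u_n\}$ be disjoint $n$-sets whose union is $q$-joined in a matroid $M$, and let $x$ be a cap of $U$. For each $i$, let $L_i$ be a $q$-set such that $u_i \in L_i$, $a_i \notin L_i$, and $L_i \cup \{a_i\}$ is a simple set of rank two. Then, for each $F \subseteq \cl(A)$, at most $q^{r(F)}$ of the $q^n$ transversals $T$ of $(L_1,\dots,L_n)$ satisfy $x \in \cl(F \cup T)$.
\end{lemma}
\begin{proof}
Let $\rho=r(F)$, and relabel so that $F \cup \{a_{\rho+1},\dots,a_n\}$ spans $A$. Let $T=\{f_1,\dots,f_n\}$, where $f_i \in L_i$, and suppose that $x \in \cl(F \cup T)$. It suffices to show that $f_1,\dots,f_\rho$ determine $f_j$ for each $j>\rho$. Let
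\[
W=F \cup \{f_1,\dots,f_\rho\} \cup \{a_i,u_i : i>\rho,\ i \ne j\}.
\]
Then $r(W) \le 2n-2$, while $W \cup \{a_j,u_j\}$ spans $A \cup U$, which has rank $2n$. So $\{a_j,u_j\}$ is independent in $M/W$, and $L_j$ is simple in $M/W$. Moreover, $x$ is not a loop of $M/W$, because $(A \cup U)-\{u_j\}$ spans $W$ but not $x$. As $x \in \cl(W \cup \{f_j\})$, it follows that $f_j$ is the unique element of $L_j$ parallel to $x$ in $M/W$.
\end{proof}

\begin{lemma}\label{points}
Let $n,q \ge 2$ be integers, and let $B$ be a $q$-joined set in a matroid $M$ that is the union of $h$ disjoint capped $n$-sets.
\begin{enumerate}[(i)]
\item If $h \ge q^n$, then $M$ has a rank-$n$ minor with at least $\frac{q^n-1}{q-1}$ points.
\item If $h \ge n+1$ and $q \ge 4^n$, then $M$ has a $U_{n,2n}$-minor.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be one of the capped sets. Starting from $Y=A$, we grow a set $Y \subseteq \cl(A)$, spending one further capped set $U$ on each new element. Take a cap $x$ of $U$ and sets $L_i$ as in Lemma~\ref{count}, contract a transversal $T$, and add $x$ to $Y$. Since $(B-U) \cup T$ is a basis of $\cl_M(B)$, the set $B-U$ is independent in $M/T$. So the restriction to $\cl_M(B-U)$ is unchanged, and $x \in \cl_{M/T}(A)$. It remains to choose $T$.

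For (i), suppose that $Y$ is simple and $|Y|<\frac{q^n-1}{q-1}$. For each $y \in Y$, at most $q$ transversals satisfy $x \in \cl(T \cup \{y\})$, and one of them is $U$. This rules out at most $1+(q-1)|Y|<q^n$ transversals in all. For any other transversal $T$, the element $x$ gives a new point in $M/T$. Fewer than $q^n$ steps are needed.

For (ii), suppose that $M|Y$ is uniform and $|Y|<2n$. There are fewer than $4^n \le q$ subsets $F$ of $Y$ of size $n-1$, and for each of them at most $q^{n-1}$ transversals satisfy $x \in \cl(F \cup T)$. So for some $T$, no such $F$ spans $x$ in $M/T$, and then $(M/T)|(Y \cup \{x\}) \cong U_{n,|Y|+1}$. After $n$ steps we have $U_{n,2n}$.
\end{proof}

\begin{theorem}\label{engine}
There is a function $f_{\ref{engine}}\colon \bZ \to \bZ$ such that, for all integers $n \ge 4$ and $q \ge 2$, if a matroid $M$ has a $q$-joined set that is the union of $f_{\ref{engine}}(n)$ disjoint capped $n$-sets, then $M$ has a $U_{n,2n}$-minor or a $\PG(n-1,q')$-minor for some prime power $q' \ge q$.
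\end{theorem}
\begin{proof}
Let $t_q=n+1$ for $q \ge 4^n$, and let $t_q=t_{q+1}+q^n\binom{nt_{q+1}}{2}$ for $2 \le q<4^n$. We show by downward induction on $q$ that $t_q$ capped sets suffice; we may then take $f_{\ref{engine}}(n)=t_2$. For $q \ge 4^n$ this is Lemma~\ref{points}(ii).

Let $q<4^n$ and $h=\binom{nt_{q+1}}{2}$. Partition the $q$-joined set into a union $B'$ of $t_{q+1}$ capped sets and unions $A_1,\dots,A_h$ of $q^n$ capped sets each. By Lemma~\ref{points}(i) and Theorem~\ref{kung}, each $M|\cl(A_i)$ has a $\PG(n-1,q)$-minor or a $U_{2,q+2}$-minor. We may assume the latter for every $i$. By Lemma~\ref{move}, the set $B'$ is $(q+1)$-joined in a contraction-minor of $M$, to which the inductive hypothesis applies.
\end{proof}

Capped triples are enough, since they can be chained together.

\begin{lemma}\label{triples}
Let $n \ge 4$ be an integer. If a matroid $M$ has a joined set that is the union of $nf_{\ref{engine}}(n)$ disjoint capped triples, then $M$ has a $U_{n,2n}$-minor or a rank-$n$ projective geometry minor.
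\end{lemma}
\begin{proof}
Divide the triples into groups of $n$. Let one group consist of the triples $\{a_i,b_i,c_i\}$ with caps $x_i$, for $i \in [n]$. For $i<n$, let $\{c_i,g_i,a_{i+1}\}$ be a triangle. The set
\[
Z=\{a_1,c_n\} \cup \{b_i,x_i : i \in [n]\} \cup \{g_i : i \in [n-1]\}
\]
has $3n+1$ elements and lies in a flat of rank $3n$. Any $3n$ of its elements span this flat: working inwards from $a_1$ and from $c_n$ towards the omitted element, we recover every $a_i$ and $c_i$, and then any omitted $b_i$. So $Z$ is a circuit, and contracting $Z-\{x_1,b_1,\dots,b_n\}$ makes $\{b_1,\dots,b_n\}$ capped.

The groups span mutually skew flats, so we can do this in all of them at once, and the resulting capped $n$-sets have independent union. This union is joined, and Theorem~\ref{engine} applies with $q=2$.
\end{proof}

\section{Lifts and Projections}

Write $\dist(M,N)$ for the least $k$ such that $N$ is a distance-$k$ perturbation of $M$. This is symmetric and satisfies the triangle inequality. Let $\psi$ assign to each $e \in E(M)$ a set $\psi(e) \subseteq E(M)$ of size at most one. We write $M_\psi$ for the matroid on $E(M)$ in which a set $A$ has rank $r_M(\bigcup_{e \in A}\psi(e))$. Thus each element is replaced by a loop or by a copy of an element of $M$.

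\begin{lemma}\label{shift}
If $C$ is a set in a matroid $M$, then $\dist(M,M/C) \le |C|$. If also $\cl(C \cup \{e\})=\cl(C \cup \psi(e))$ for every $e$, then $\dist(M,M_\psi) \le 2|C|$.
\end{lemma}
\begin{proof}
For any $\psi$ and $c$, extend $M_\psi$ by a new element $c'$ with $\psi(c')=\{c\}$, and then contract and discard $c'$. The result is $(M/c)_\psi$. Hence $\dist(M_\psi,(M/C)_\psi) \le |C|$. The first statement is the case $\psi(e)=\{e\}$. The second follows because its hypothesis gives $(M/C)_\psi=M/C$.
\end{proof}

\begin{lemma}\label{frame}
Let $B$ be a basis of a matroid $M$. If every element is spanned in $M/C$ by at most two elements of $B$, then some distance-$4|C|$ perturbation of $M$ is framed by $B$.
\end{lemma}
\begin{proof}
Let $N=M/C$, and choose $D \subseteq B$ so that $B-D$ is a basis of $N$. Then $|D| \le |C|$. If $e \notin D$ is spanned in $N$ by at most two elements of $B-D$, let $\psi(e)=\{e\}$. Any other element $e$ is, in $N/D$, either a loop or parallel to some $b \in B-D$; let $\psi(e)$ be $\emptyset$ or $\{b\}$ accordingly. Then $N_\psi$ is framed by $B-D$, and the elements of $D$ are loops of $N_\psi$. Turning them into coloops gives a matroid $N'$ that is framed by $B$ and satisfies $N'/D=N_\psi$. By Lemma~\ref{shift},
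\[
\dist(M,N') \le |C|+2|D|+|D| \le 4|C|. \qedhere
\]
\end{proof}

\section{Spanning Cliques}

We now prove Theorem~\ref{clique}. The following lemma will bound the size of a set that is $d$-skew to the frame. It is easy because the girth may be enormous compared with the corank.

\begin{lemma}\label{girth}
For all integers $n \ge 2$ and $t \ge 1$, there are positive integers $m$ and $d$ such that every matroid $N$ with corank $m$, no circuit of size at most $d$, and no $U_{n,2n}$-minor has a minor that is the direct sum of $t$ four-element circuits.
\end{lemma}
\begin{proof}
Let $m=tn^2$. By Ramsey's theorem, applied to the colouring of sets of size at most $m+n$ by their rank, there is an integer $d$ such that every matroid with more than $d$ elements has a uniform restriction with $m+n$ elements.

We work in $N^*$, which has rank $m$ and no $U_{n,2n}$-minor. Let $\cP$ be the family of $(m+n)$-sets $P$ for which $N^*|P$ is uniform. Each such restriction has corank at least $n$, and therefore rank less than $n$. Every cocircuit of $N^*$ has more than $d$ elements and so contains a member of $\cP$. Hence the union of $\cP$ spans $N^*$.

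Apply Lemma~\ref{sunflower} to $\cP$, where $C$ settles $P$ if it spans $P$. The resulting set $C$ has size at most $t(n-1)^2<m$, so it does not span every member of $\cP$. Thus there are $P_1,\dots,P_t \in \cP$ that are mutually skew and have positive rank in $N^*/C$. Contract a subset of each $P_i$ so that they become mutually skew sets of rank one. Any $n$ elements of $P_i$ span $P_i$, so fewer than $n$ of them have become loops, and the others, of which there are more than $m \ge 4$, are parallel. So $N^*$ has the direct sum of $t$ copies of $U_{1,4}$ as a minor, as required.
\end{proof}

Together with Lemma~\ref{frame}, the next result implies Theorem~\ref{clique}.

\begin{theorem}\label{cliquetech}
For each integer $n \ge 4$ there is an integer $k$ such that, if $M$ is a matroid with a joined basis $B$, no $U_{n,2n}$-minor and no rank-$n$ projective geometry minor, then there is a set $C$ with $|C| \le k$ for which every element is spanned in $M/C$ by at most two elements of $B$.
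\end{theorem}
\begin{proof}
Let $t=nf_{\ref{engine}}(n)$, let $m$ and $d$ be given by Lemma~\ref{girth}, and let $k=m+td^2$. A subset of $B$ is joined in every contraction-minor of $M$ in which it is independent. So Lemma~\ref{triples} gives the following.
\begin{itemize}
\item[$(*)$] In no contraction-minor of $M$ does $B$ contain $t$ disjoint capped triples with independent union.
\end{itemize}

Let $X$ be a maximal set that is $d$-skew to $B$. If $X$ has an $m$-element subset $X'$, then $(M/X')|B$ has corank $m$ and no circuit of size at most $d$. By Lemma~\ref{girth}, it has a direct sum of $t$ four-element circuits as a minor. Taking three elements from each circuit contradicts $(*)$. Hence $|X|<m$.

Now apply Lemma~\ref{dichotomy} with $R=B$ and $a=2$, obtaining a set $C$ with $|C| \le k$. In outcome (ii), each $A_i$ is capped in $M/C$ and has at least three elements, so contracting all but three elements of each $A_i$ contradicts $(*)$. Therefore outcome (i) holds.
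\end{proof}

\section{Spanning Geometries}

For Theorem~\ref{geometry}, a large skew set gives a uniform minor outright. We find it by a greedy choice of coordinates, in the manner of the Gilbert--Varshamov bound.

\begin{lemma}\label{generic}
Let $n \ge 1$ be an integer and let $R \cong \PG(r-1,q)$ be a spanning restriction of a matroid $M$. If some $n$-set $X$ is $2n$-skew to $E(R)$, then $M$ has a $U_{n,2n}$-minor.
\end{lemma}
\begin{proof}
Let $N=M/X$, which has rank $r-n$. Each flat of $R$ of rank at most $2n$ has the same rank in $N$; in particular $r>2n$. We choose hyperplanes $H_1,\dots,H_{2n}$ of $R$, defined by linearly independent forms, so that $H_J=\bigcap_{j \in J}H_j$ is spanning in $N$ whenever $|J| \le n$. Here $H_\emptyset=E(R)$.

Suppose that $H_1,\dots,H_i$ have been chosen, where $0 \le i<2n$. For each $J \subseteq [i]$ with $|J|<n$ we have $r_R(H_J)>r(N)$, so $H_J$ contains a minimal flat $G_J$ of $R$ with $r_N(G_J)<r_R(G_J)$. Necessarily $r_R(G_J)>2n$. A flat of rank $\rho$ lies in at most a proportion $2^{-\rho}$ of the hyperplanes of $R$. So the proportion of hyperplanes that contain some $G_J$, or contain the nonempty flat $H_{[i]}$, is at most $2^{2n-1}2^{-(2n+1)}+\frac12<1$. Let $H_{i+1}$ be any other hyperplane. Its form is independent of the earlier ones, since $H_{[i]} \not\subseteq H_{i+1}$.

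For each $J$ as above, the minimality of $G_J$ gives
\[
r_N(G_J \cap H_{i+1})=r_R(G_J)-1 \ge r_N(G_J).
\]
Thus $H_J \cap H_{i+1}$ spans, in $N$, a point of $G_J-H_{i+1}$. Together with this point it spans $H_J$, so it is spanning in $N$. This completes the choice.

Take a basis $b_1,\dots,b_r$ of $R$ in which $H_j$ is the $j$th coordinate hyperplane for each $j \le 2n$. For every $n$-set $J \subseteq [2n]$, the $r-n$ elements $b_j$ with $j \notin J$ span $H_J$, and so form a basis of $N$. Hence the restriction of $N/\{b_{2n+1},\dots,b_r\}$ to $\{b_1,\dots,b_{2n}\}$ is isomorphic to $U_{n,2n}$.
\end{proof}

\begin{theorem}\label{geometrytech}
For each integer $n \ge 4$ there is an integer $k$ such that, for every prime power $q$, if $M$ is a matroid with a spanning restriction $R \cong \PG(r-1,q)$, no $U_{n,2n}$-minor and no $\PG(n-1,q')$-minor with $q'>q$, then there is a set $C$ with $|C| \le k$ for which every element is spanned in $M/C$ by at most one element of $R$.
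\end{theorem}
\begin{proof}
Let $p=nf_{\ref{engine}}(n)$, $h=\binom p2$, $t=h+p$ and $k=n+4n^2t$. Let $X$ be a maximal set that is $2n$-skew to $E(R)$. By Lemma~\ref{generic} we have $|X|<n$. Apply Lemma~\ref{dichotomy} to $E(R)$ with $a=1$ and $d=2n$, obtaining a set $C$ with $|C| \le k$. We must rule out outcome (ii).

Suppose that it holds, and let $B=A_1 \cup \dots \cup A_t$. By~\eqref{keep}, the projective geometry $R|\cl_R(B)$ is a restriction of $M/C$. So, in $M/C$, the set $B$ is joined and all its $n$-subsets are capped. Each $A_i$ spans a $\PG(|A_i|-1,q)$-restriction together with the further point $e_i$, so its closure has a $U_{2,q+2}$-minor by Theorem~\ref{kung}. Let $B'$ be a $p$-element subset of $A_{h+1} \cup \dots \cup A_t$. By Lemma~\ref{move}, the set $B'$ is $(q+1)$-joined in a contraction-minor of $M/C$, where it is the union of $f_{\ref{engine}}(n)$ disjoint capped $n$-sets. Theorem~\ref{engine} now gives a $U_{n,2n}$-minor or a $\PG(n-1,q')$-minor with $q' \ge q+1$, a contradiction.
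\end{proof}

To deduce Theorem~\ref{geometry}, take $C$ as above and choose, for each element $e$, a minimal set $\psi(e) \subseteq E(R)$ of size at most one that spans $e$ in $M/C$. Then $M_\psi$ consists of loops and copies of elements of $R$, so it is $\GF(q)$-representable, and $\dist(M,M_\psi) \le 2k$ by Lemma~\ref{shift}.

\end{document}
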